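# Error Exponents of the Infinite-Bandwidth Gaussian Broadcast Channel at All Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the error exponent region of the two-receiver white Gaussian broadcast channel without a bandwidth constraint. The region has a closed form and is exact at all positive rates, including those below the critical rates. The reliability function for the overall error probability follows. The converse uses auxiliary channels steered by nonlinear filters. At low rates, the filters of two competing clouds of codewords are driven by a single innovation process, which extends a Plotkin-type argument from codewords to clouds. The achievability proof uses orthogonal signals and a decoder based on clipped likelihoods.

## I. Introduction

This paper concerns the exponential decay of error probabilities when one transmitter serves two receivers. Few point-to-point channels have a reliability function that is known at every rate. The classical examples are the infinite-bandwidth Gaussian channel [1]–[3] and the Poisson channel [4]. Bross, Burnashev and Shamai [5] extended the latter result to the two-user Poisson multiple-access channel.

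Less is known for broadcast channels [6]. Gallager [7] and Körner and Sgarro [8] derived achievable exponents for superposition coding. Kaspi and Merhav [9] improved them by analyzing optimal decoding. Exact random coding exponents and expurgated bounds appear in [10], [11]. These results concern particular code ensembles and do not bound the performance of arbitrary codes.

For the Gaussian broadcast channel, Weng, Pradhan and Anastasopoulos [12] introduced the *error exponent region*, the set of exponent pairs achievable at given rates. They gave inner bounds and an outer bound built from point-to-point reliability functions, and the bounds do not meet in general. The fixed-error regime was recently studied by Tan [13].

We find the error exponent region exactly when bandwidth is unconstrained. To our knowledge, this is the first broadcast channel with two unequal noisy receivers whose error exponent region is known at all rates.

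The main difficulty is the converse. A receiver distinguishes *clouds* of codewords, one for each value of its own message, and in an arbitrary code these clouds have no prescribed centers. We replace the center by a posterior mean that evolves with the observation. The reliability of one receiver then limits how quickly this posterior mean can approach the transmitted codeword, and this in turn limits the exponent of the other receiver.

Section II describes the model, recalls the single-receiver result in Theorem 1, and states our main result in Theorem 2. Section III contains the proof: notation in Section III-A, two auxiliary lemmas in Section III-B, the converse in Section III-C, and achievability in Section III-D. Section IV discusses the techniques and their relation to earlier work.

## II. Infinite-Bandwidth Gaussian Broadcast Channel and Its Error Exponent Region

The transmitter sends a waveform on $[0,T]$. Receiver $k\in\{1,2\}$ observes it in white Gaussian noise of two-sided spectral density $N_k/2$. There is no feedback. Let $P$ be the available power and put $C_k:=P/N_k$. We assume no ordering of $C_1$ and $C_2$. Logarithms are natural.

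**Definition 1.** A $(T,M_1,M_2)$-code consists of waveforms $x_{ij}\in L^2[0,T]$, for $1\le i\le M_1$ and $1\le j\le M_2$, each of energy at most $PT$, and decoders $\psi_1,\psi_2$. The message pair $m=(m_1,m_2)$ is uniform, and $\varepsilon_k$ is the probability that $\psi_k$ does not output $m_k$.

Given $R_1,R_2>0$, a pair $(E_1,E_2)$ of positive numbers is *achievable* if some sequence of $(T,\lceil \mathrm e^{TR_1}\rceil,\lceil \mathrm e^{TR_2}\rceil)$-codes with $T\to\infty$ satisfies
$$\liminf\,-\frac1T\log\varepsilon_k\ge E_k\qquad(k=1,2).$$

For $R>0$ and $S\ge0$, define
$$
e(R,S):=\max_{0\le\rho\le1}\Big\{\frac{\rho S}{1+\rho}-\rho R\Big\}=
\begin{cases}
S/2-R,& R\le S/4,\\
(\sqrt S-\sqrt R)^2,& S/4\le R\le S,\\
0,&R\ge S.
\end{cases}\tag{1}
$$

**Theorem 1** ([1], [2], [3, Section 8.2]). *With a single receiver of capacity $C$, the largest achievable exponent at rate $R$ is $e(R,C)$. Orthogonal signals attain it.*

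By (1), the fraction of the power that receiver $k$ would need on its own to attain $E_k$ is
$$
b_k:=\frac1{C_k}\times\begin{cases}(\sqrt{R_k}+\sqrt{E_k})^2,&E_k\le R_k,\\ 2(R_k+E_k),&E_k\ge R_k.\end{cases}\tag{2}
$$
Thus $e(R_k,bC_k)\ge E_k$ if and only if $b\ge b_k$. For $\{k,l\}=\{1,2\}$ and $0\le b\le1$, define
$$
H_k(b):=e(R_l,\bar bC_k)+e\big(R_k,(1-\bar b)C_k\big),\qquad \bar b:=\min\Big\{b,\frac{R_l}{R_1+R_2}\Big\}.\tag{3}
$$
Since $e$ is homogeneous of degree one, $H_k(b)=e(R_1+R_2,C_k)$ whenever $b\ge R_l/(R_1+R_2)$.

**Theorem 2.** *For all $R_1,R_2>0$, a pair $(E_1,E_2)$ of positive numbers is achievable if and only if*
$$
b_1\le1,\qquad b_2\le1,\qquad E_1\le H_1(b_2),\qquad E_2\le H_2(b_1).\tag{4}
$$

**Corollary 1.** *Let $C_1\ge C_2$. The largest achievable exponent of $\varepsilon_1+\varepsilon_2$ is*
$$
\max_{0\le b\le1}\ \min\{e(R_1,bC_1),\,H_2(b)\}.
$$
*The same holds if receiver 1 must decode both messages.*

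*Proof of Corollary 1:* See Appendix C.

**Example 1.** Let $(C_1,C_2)=(36,25)$, $(R_1,R_2)=(4,2)$ and $E_1=1$. Then $b_1=1/4$, and the largest achievable $E_2$ is $H_2(1/4)=7.625$. Separate orthogonal codes give $7.375$, and joint decoding of both messages gives $6.5$. The point-to-point upper bound is $e(R_2,C_2)=10.5$.

## III. Proof of Theorem 2

### A. Notation and a Finite-Dimensional Model

The waveforms of a code span a finite-dimensional space, and the projection onto that space is a sufficient statistic. After scaling, the codewords are vectors $x_{ij}\in\mathbb R^d$ with $|x_{ij}|^2\le 2T$. Appending a coordinate that the decoders ignore, we may assume $|x_{ij}|^2=2T$.

Write $x$ for the transmitted codeword and $W$ for a standard Brownian motion in $\mathbb R^d$. Receiver $k$ is equivalent to one that observes
$$Y_t=tx+W_t,\qquad 0\le t\le C_k.\tag{5}$$
The variable $t$ measures signal-to-noise ratio, not physical time. The dimension $d$ may depend on $T$, but none of our estimates involves it.

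We write $Y^t$ for the path up to $t$ and $[u]^+:=\max\{u,0\}$. The symbol $\mathrm o_p(T)$ denotes a random variable whose ratio to $T$ tends to zero in probability. For $R,S>0$, put
$$\omega(R,S):=\min\big\{1,\max\{1/2,\sqrt{R/S}\}\big\}.$$
With $\omega=\omega(R,S)$, the maximum in (1) is attained at $\rho=1/\omega-1$, and
$$e(R,S)=(1-\omega)^2S+[\omega^2S-R]^+.\tag{6}$$

We use Girsanov's theorem for bounded drifts. We also use the innovations theorem [14, Chapter 7] in the following form. Let $x$ be bounded, let $(x,\Theta)$ be independent of $W$, and put
$$V_t=\beta tx+W_t,\qquad \mathcal G_t=\sigma(\Theta,V^t).$$
Then $V_t-\beta\int_0^t\mathbb E[x\mid\mathcal G_r]\,\mathrm dr$ is a $(\mathcal G_t)$-Brownian motion.

### B. Regular Subcodes and a Change of Measure

Let $m$ be uniform on a set $G$ of message pairs. The set $G_j:=\{i:(i,j)\in G\}$ is the *cloud* of $j$. Consider the observation $Z_s=sx+W_s$. Let $\pi_s$ be the posterior distribution of $m_1$ given $(m_2,Z^s)$, and let $\bar x_s$ be the corresponding posterior mean of $x$. Define
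$$J(s):=\frac12\int_0^s|x-\bar x_r|^2\,\mathrm dr,\qquad I(s):=\mathbb E J(s).$$
The derivative $I'(s)=\frac12\mathbb E|x-\bar x_s|^2$ is nonincreasing and at most $T$. By Duncan's theorem [15], $I(s)$ is the conditional mutual information $I(m_1;Z^s\mid m_2)$.

**Lemma 1.** *Every sequence of codes as in Definition 1 has a subsequence with the following property. There are sets $G=G(T)$ with $|G|\ge \mathrm e^{-\mathrm o(T)}M_1M_2$ and a continuous, concave, nondecreasing function $F$ with $0\le F(s)\le\min\{s,R_1\}$ such that, for every $s\ge0$,*
$$I(s)=TF(s)+\mathrm o(T),\qquad J(s)=TF(s)+\mathrm o_p(T),\tag{7}$$
$$-\log\pi_s(m_1)=T\big(R_1-F(s)\big)+\mathrm o_p(T).\tag{8}$$

*Proof of Lemma 1:* See Appendix A.

Fix an achievable pair $(E_1,E_2)$, a sequence of codes achieving it, and the subsequence, sets $G$ and function $F$ of Lemma 1. Restricting the messages to $G$ multiplies the error probabilities by at most $\mathrm e^{\mathrm o(T)}$. In the converse, $m$ is always uniform on $G$.

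**Lemma 2.** *Fix $k\in\{1,2\}$ and $\kappa_1,\kappa_2\ge0$. Suppose that for each $T$ there is a filtered probability space with measure $\mathbb Q$, carrying a Brownian motion $W$, a message pair $m$ measurable at time zero, a message $m_k'$, a random variable $\Delta\ge0$, and a process*
$$Y_t=\int_0^tD_r\,\mathrm dr+W_t,\qquad 0\le t\le C_k.$$
*Assume that $D$ is progressively measurable and bounded by a constant times $\sqrt T$, and that:*

1. *$(m_k,m_k',Y,\Delta)$ and $(m_k',m_k,Y,\Delta)$ have the same law;*
2. *$\mathbb Q\{m_k'=m_k\}\to0$;*
3. *$\frac12\int_0^{C_k}|D_t-x|^2\,\mathrm dt=T\kappa_1+\Delta+\mathrm o_p(T)$ and $\mathbb E\Delta\le T\kappa_2+\mathrm o(T)$.*

*Then $E_k\le\kappa_1+\kappa_2$.*

*Proof of Lemma 2:* See Appendix B.

Both applications of Lemma 2 use the following objects. For $1/2\le\beta\le1$, let
$$V_t:=\beta tx+W_t,\qquad \hat x_t:=\mathbb E[x\mid m_2,V^t].$$
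Let $U$ be an independent uniform random variable, which will be used to draw $m_k'$. Define the filtrations
$$\mathcal F_t:=\sigma(U,m,W^t),\qquad\mathcal G_t:=\sigma(U,m_2,V^t)\subseteq\mathcal F_t.$$
Lemma 2 will be applied with $(\mathcal F_t)$. By Brownian scaling, $(\beta V_{s/\beta^2})_{s\ge0}$ has the same joint law with $m$ as $Z$. Hence (7) gives
$$\frac12\int_0^t|x-\hat x_r|^2\,\mathrm dr=Tf(t)+\mathrm o_p(T),\qquad f(t):=\frac{F(\beta^2t)}{\beta^2}.\tag{9}$$
The expectation of the left side is $Tf(t)+\mathrm o(T)$.

### C. Proof of Converse Part of Theorem 2

We prove $b_1\le1$ and $E_2\le H_2(b_1)$. The other two inequalities in (4) follow by exchanging the receivers and applying Lemma 1 afresh.

#### 1) Receiver 1 constrains the function $F$

**Lemma 3.** *We have $b_1\le1$, and $F(s)\ge\min\{R_1,b_1s\}$ for all $s\ge0$.*

*Proof of Lemma 3:* First, $F(C_1)=R_1$. Otherwise (8) would give $\pi_{C_1}(m_1)\to0$ in probability. Any decoder, even one that knows $m_2$, is correct with probability at most $\delta+\mathbb P\{\pi_{C_1}(m_1)>\delta\}$ for each $\delta>0$. This would contradict $E_1>0$.

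Let $s_1:=\min\{s:F(s)=R_1\}$. Then $R_1\le s_1\le C_1$. Fix $0<s<s_1$, and put
$$\beta:=\omega(s,C_1),\qquad\tau:=s/\beta^2\le C_1.$$
Use $U$ to draw $m_1'$ from the conditional law of $m_1$ given $(m_2,V^\tau)$. Let $x'$ be the codeword of $(m_1',m_2)$. Define
$$
D_t:=\begin{cases}\hat x_t+\beta(x-\hat x_t),&t\le\tau,\\ (x+x')/2,&t>\tau,\end{cases}
\qquad \Delta:=\frac{C_1-\tau}{8}\,|x-x'|^2.
$$
We verify the three conditions of Lemma 2.

For $t\le\tau$, the process $Y_t=V_t+(1-\beta)\int_0^t\hat x_r\,\mathrm dr$ is determined by $(m_2,V^\tau)$. Given $(m_2,V^\tau)$, the messages $m_1,m_1'$ are independent and identically distributed (i.i.d.), and they are independent of the later increments of $W$. Both $\Delta$ and the later drift are symmetric in $m_1,m_1'$. This proves Condition 1.

Since $F(s)<R_1$, equation (8) gives $\mathbb Q\{m_1'=m_1\}=\mathbb E\pi_s(m_1)\to0$. This is Condition 2.

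On $[0,\tau]$ we have $D_t-x=-(1-\beta)(x-\hat x_t)$. Concavity of $I$ also gives
$$\mathbb E|x-x'|^2=2\,\mathbb E|x-\hat x_\tau|^2=4I'(s)\le4I(s)/s.$$
By (7) and (9), Condition 3 therefore holds with
$$\kappa_1=(1-\beta)^2\tau\,\frac{F(s)}s,\qquad\kappa_2=\frac{C_1-\tau}2\,\frac{F(s)}s.$$

If $s\ge C_1/4$, then $\tau=C_1$. Otherwise $\beta=1/2$ and $\tau=4s$. In both cases $(1-\beta)^2\tau+(C_1-\tau)/2=e(s,C_1)$, so Lemma 2 yields
$$E_1\le\frac{F(s)}{s}\,e(s,C_1).$$
Let $s\uparrow s_1$ and put $b:=R_1/s_1\le1$. Homogeneity gives $E_1\le e(R_1,bC_1)$, so $b\ge b_1$. Finally, concavity of $F$ gives $F(s)\ge\min\{R_1,bs\}$. ∎

#### 2) The function $F$ constrains receiver 2

In the rest of the converse, write $C:=C_2$.

**Lemma 4.** *Let $1/2\le\alpha\le\beta\le1$, and put $a(t):=t-f(t)$. If $\tau\in[0,C]$ satisfies $\alpha^2a(\tau)<R_2$, then*
$$E_2\le(1-\beta)^2f(C)+(1-\alpha)^2a(\tau)+\frac{a(C)-a(\tau)}2.\tag{10}$$

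*Proof of Lemma 4:* The innovation process
$$B_t:=V_t-\beta\int_0^t\hat x_r\,\mathrm dr=W_t+\beta\int_0^t(x-\hat x_r)\,\mathrm dr$$
is a $(\mathcal G_t)$-Brownian motion. Let $h$ be a piecewise continuous, $(\mathcal G_t)$-adapted process with $|h|\le\sqrt{2T}$. Then, for $t\le C$,
$$\beta\int_0^t\langle h_r,x-\hat x_r\rangle\,\mathrm dr=\int_0^th\cdot\mathrm dB-\int_0^th\cdot\mathrm dW=\mathrm o_p(T),\tag{11}$$
because each stochastic integral has second moment at most $2CT$.

Expand $|x|^2=2T$ around $\hat x_r$, and apply (9) and (11) with $h=\hat x$. This gives
$$\frac12\int_0^t|\hat x_r|^2\,\mathrm dr=Ta(t)+\mathrm o_p(T).\tag{12}$$
The left side is at most $tT$, so its expectation is $Ta(t)+\mathrm o(T)$.

All codewords have the same norm. Hence $\hat x_t=\varphi_{m_2}(V_t)$, where for each nonempty cloud
$$\varphi_j(v):=\frac{\sum_{i\in G_j}x_{ij}\,\mathrm e^{\beta\langle x_{ij},v\rangle}}{\sum_{i\in G_j}\mathrm e^{\beta\langle x_{ij},v\rangle}}.$$
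Each $\varphi_j$ is Lipschitz and bounded by $\sqrt{2T}$.

*Construction.* For $t\le\tau$, set
$$Y_t:=B_t+\alpha\int_0^t\hat x_r\,\mathrm dr.\tag{13}$$
Use $U$ to draw $m_2'$ from the conditional law of $m_2$ given $Y^\tau$. Then $m_2'$ is $\mathcal G_\tau$-measurable.

For each nonempty cloud $j$, let $v^{j}$ be the unique pathwise solution of
$$
\begin{aligned}
v^j_t&=Y_t+(\beta-\alpha)\int_0^t\varphi_j(v^j_r)\,\mathrm dr,&&t\le\tau,\\
v^j_t&=v^j_\tau+B_t-B_\tau+\beta\int_\tau^t\varphi_j(v^j_r)\,\mathrm dr,&&t>\tau.
\end{aligned}
$$
Put $u_t(j):=\varphi_j(v_t^j)$. For $j=m_2$, the process $V$ solves these equations, so $u_t(m_2)=\hat x_t$. For $t>\tau$, put $\hat x_t':=u_t(m_2')$, which is $\mathcal G_t$-measurable. Continue the output by
$$Y_t:=Y_\tau+B_t-B_\tau+\frac12\int_\tau^t(\hat x_r+\hat x_r')\,\mathrm dr,\tag{14}$$
and define
$$\Delta:=\frac18\int_\tau^C|\hat x_t-\hat x_t'|^2\,\mathrm dt.$$
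Equations (13) and (14) have the form $\mathrm dY=D\,\mathrm dt+\mathrm dW$, where
$$
D_t-x=-(1-\beta)(x-\hat x_t)-h_t,\qquad
h_t:=\begin{cases}(1-\alpha)\hat x_t,&t\le\tau,\\(\hat x_t-\hat x_t')/2,&t>\tau.\end{cases}\tag{15}
$$

*Condition 1.* Let $\mathcal H$ be the $\sigma$-field generated by $Y^\tau$ and $(B_t-B_\tau)_{t\ge\tau}$. For each fixed $j$, the path $u(j)$ is $\mathcal H$-measurable.

The increments of $B$ after $\tau$ are independent of $\mathcal G_\tau$, and hence of $(m_2,m_2',Y^\tau)$. It follows that $m_2,m_2'$ are i.i.d. given $\mathcal H$. Given $\mathcal H$, both $Y$ and $\Delta$ are symmetric functions of $m_2,m_2'$. This proves Condition 1.

*Condition 2.* On $[0,\tau]$, the process $u(j)$ is a bounded nonanticipative functional of $Y$. By (13) and Girsanov's theorem, the law of $Y^\tau$ given $m_2=j$ has the following density with respect to Wiener measure:
$$L_j=\exp\Big(\alpha\int_0^\tau u(j)\cdot\mathrm dY-\frac{\alpha^2}2\int_0^\tau|u_t(j)|^2\,\mathrm dt\Big).$$
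By (12) and (13),
$$\log L_{m_2}=\alpha\int_0^\tau\hat x\cdot\mathrm dB+\frac{\alpha^2}2\int_0^\tau|\hat x_t|^2\,\mathrm dt=T\alpha^2a(\tau)+\mathrm o_p(T).$$

Let $q_j:=|G_j|/|G|$, so that $q_j\le\mathrm e^{-TR_2+\mathrm o(T)}$ uniformly in $j$. Let $\bar L:=\sum_jq_jL_j$. Since $\bar L$ is the density of $Y^\tau$, we have $\mathbb Q\{\bar L\le\mathrm e^{-\delta T}\}\le\mathrm e^{-\delta T}$ for each $\delta>0$.

The posterior probability of the true message is $q_{m_2}L_{m_2}/\bar L$. It tends to zero in probability because $\alpha^2a(\tau)<R_2$. Its expectation is $\mathbb Q\{m_2'=m_2\}$, which proves Condition 2.

*Condition 3.* Square (15) and integrate. The cross term is $\mathrm o_p(T)$ by (11). Hence (9) and (12) give
$$\frac12\int_0^C|D_t-x|^2\,\mathrm dt=T\big[(1-\beta)^2f(C)+(1-\alpha)^2a(\tau)\big]+\Delta+\mathrm o_p(T).$$
Moreover,
$$
\begin{aligned}
\mathbb E\Delta&\overset{(a)}=\frac14\int_\tau^C\Big(\mathbb E|\hat x_t|^2-\mathbb E\big|\mathbb E[\hat x_t\mid\mathcal H]\big|^2\Big)\mathrm dt\\
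&\le\frac14\int_\tau^C\mathbb E|\hat x_t|^2\,\mathrm dt\\
&\overset{(b)}=\frac T2\big(a(C)-a(\tau)\big)+\mathrm o(T),
\end{aligned}
$$
where

- (a) holds because $\hat x_t$ and $\hat x_t'$ are i.i.d. given $\mathcal H$, and
- (b) is the version of (12) in expectation.

Lemma 2 now gives (10). ∎

#### 3) Choice of the parameters

The function $a$ is continuous, nonnegative and zero at the origin. In (10), we may therefore let $a(\tau)$ approach $\min\{a(C),R_2/\alpha^2\}$. This gives $E_2\le\Psi(a(C))$, where
$$\Psi(y):=(1-\beta)^2(C-y)+(1-\alpha)^2y+\Big(\frac12-(1-\alpha)^2\Big)\Big[y-\frac{R_2}{\alpha^2}\Big]^+.$$
Since $1/2\le\alpha\le\beta\le1$, the function $\Psi$ is nondecreasing.

Let $\bar b:=\min\{b_1,R_1/(R_1+R_2)\}$, and choose
$$\beta:=\omega(R_1,\bar bC),\qquad\alpha:=\omega\big(R_2,(1-\bar b)C\big).$$
We have $R_1/\bar b\ge R_2/(1-\bar b)$, so $\alpha\le\beta$. Lemma 3 gives
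$$a(C)\le C-\min\{R_1/\beta^2,\ \bar bC\}.\tag{16}$$

*Case $R_1\ge\bar bC/4$.* Here $\beta^2\bar bC\le R_1$, so (16) reads $a(C)\le(1-\bar b)C$. At $y=(1-\bar b)C$, the last term of $\Psi$ equals $[\alpha^2y-R_2]^+$. Indeed, both vanish unless $\alpha=1/2$, and they agree when $\alpha=1/2$. By (6),
$$E_2\le\Psi\big((1-\bar b)C\big)=e(R_1,\bar bC)+e\big(R_2,(1-\bar b)C\big)=H_2(b_1).$$

*Case $R_1<\bar bC/4$.* Here also $R_2<(1-\bar b)C/4$. Thus $\alpha=\beta=1/2$ and $4(R_1+R_2)<C$. Now (16) reads $a(C)\le C-4R_1$, and
$$E_2\le\Psi(C-4R_1)=\frac C2-R_1-R_2=H_2(b_1).$$

The converse part of Theorem 2 is proved. ∎

### D. Proof of Achievability Part of Theorem 2

Assume (4). If $b_1+b_2\le1$, send the two messages with orthogonal codes in mutually orthogonal subspaces, using power fractions $b_1$ and $b_2$. By Theorem 1, this achieves $(E_1,E_2)$.

If $b_1+b_2>1$, apply the next lemma with $(c_1,c_2)=(b_1,b_2)$.

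**Lemma 5.** *Let $c_1,c_2\in[0,1]$ satisfy $c_1+c_2\ge1$. Let $\{\mathbf u_j\}\cup\{\mathbf v_i\}\cup\{\mathbf w_{ij}\}$ be an orthonormal family, and set*
$$x_{ij}:=\sqrt{2T}\Big(\sqrt{1-c_1}\,\mathbf u_j+\sqrt{1-c_2}\,\mathbf v_i+\sqrt{c_1+c_2-1}\,\mathbf w_{ij}\Big).\tag{17}$$
*For $\{k,l\}=\{1,2\}$, receiver $k$ has a decoder whose error exponent is at least*
$$\min\{e(R_k,c_kC_k),\,H_k(c_l)\}.$$

*Proof of Lemma 5:* By symmetry, it suffices to treat $k=2$. The receiver observes $\sqrt{C_2}\,x$ in standard Gaussian noise.

Consider a group of coordinates and a signal of squared norm $2S$ on them. Let $L$ be the likelihood ratio of this signal against pure noise. Direct integration gives
$$\mathbb E_{\rm noise}L^\lambda=\mathbb E_{\rm signal}L^{\lambda-1}=\mathrm e^{-\lambda(1-\lambda)S}.\tag{18}$$
Let $K_j$ be this ratio for the component of $x_{ij}$ along $\mathbf u_j$. Let $\xi_{ij}$ be the ratio for its component in the span of $\mathbf v_i,\mathbf w_{ij}$. The corresponding values of $S$ are
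$$A:=(1-c_1)C_2T,\qquad A':=c_1C_2T.$$

Fix $0\le\rho'\le\rho\le1$. Put $\alpha:=1/(1+\rho)$ and $\beta:=1/(1+\rho')$, and define $\theta>0$ by
$$\theta^\beta:=M_1\mathrm e^{-\beta(1-\beta)A'}.$$
The decoder outputs an index $j$ that maximizes
$$K_j\max\{\theta,\ \max_i\xi_{ij}\}.$$

By symmetry of the code, we may assume $m=(1,1)$, counting ties as errors. Put
$$\eta:=\max\{\theta,\xi_{11}\},\qquad\zeta_j:=\max\{\theta,\max_{i\ne1}\xi_{ij}\}.$$
An error implies at least one of the events
$$\mathcal E_1:=\{K_j\xi_{1j}\ge K_1\xi_{11}\text{ for some }j\ne1\},\qquad
\mathcal E_2:=\{K_j\zeta_j\ge K_1\eta\text{ for some }j\ne1\}.$$

In $\mathcal E_1$, the factor belonging to $\mathbf v_1$ cancels. What remains is the maximum-likelihood error event of an orthogonal code with power fraction
$$(1-c_1)+(c_1+c_2-1)=c_2.$$
By Theorem 1, its exponent is $e(R_2,c_2C_2)$.

For $j\ne1$, the variables $K_j$ and $\zeta_j$ depend on noise only. They are independent of each other and of $(K_1,\xi_{11})$. By (18) and the choice of $\theta$,
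$$\mathbb E\zeta_j^\beta\le\theta^\beta+M_1\mathrm e^{-\beta(1-\beta)A'}=2\theta^\beta.$$
Since $\alpha\le\beta$, Jensen's inequality gives $\mathbb E\zeta_j^\alpha\le2\theta^\alpha$. Therefore
$$
\begin{aligned}
\mathbb P(\mathcal E_2)
&\overset{(a)}\le\mathbb E\Big[\big(2M_2\,\mathrm e^{-\alpha(1-\alpha)A}\,\theta^\alpha(K_1\eta)^{-\alpha}\big)^\rho\Big]\\
&\overset{(b)}\le2M_2^\rho\,\mathrm e^{-(1-\alpha)A}\,\mathbb E\big[(\theta/\eta)^{1-\alpha}\big]\\
&\overset{(c)}\le2M_2^\rho\,\mathrm e^{-(1-\alpha)A}\,\theta^{1-\beta}\,\mathbb E\big[\xi_{11}^{\beta-1}\big]\\
&\overset{(d)}=2M_2^\rho M_1^{\rho'}\,\mathrm e^{-(1-\alpha)A-(1-\beta)A'},
\end{aligned}
$$
where

- (a) uses the union bound and Markov's inequality given $(K_1,\xi_{11})$, followed by $\min\{1,z\}\le z^\rho$,
- (b) uses $\alpha\rho=1-\alpha$, the independence of $K_1$ and $\eta$, and (18),
- (c) uses $\theta/\eta\le1$, $\alpha\le\beta$ and $\eta\ge\xi_{11}$, and
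- (d) uses (18) and the definition of $\theta$.

The exponent of $\mathcal E_2$ is thus at least
$$\Big(\frac{\rho(1-c_1)C_2}{1+\rho}-\rho R_2\Big)+\Big(\frac{\rho'c_1C_2}{1+\rho'}-\rho'R_1\Big).\tag{19}$$
If $c_1\le R_1/(R_1+R_2)$, the separate maximizers of the two brackets satisfy $\rho'\le\rho$, and they give $H_2(c_1)$. Otherwise, take $\rho'=\rho$ and optimize to obtain $e(R_1+R_2,C_2)=H_2(c_1)$. ∎

Since $e(R_k,b_kC_k)=E_k$, Lemma 5 and (4) complete the proof of Theorem 2. ∎

## IV. Concluding Remarks

We have characterized the error exponent region of the two-receiver infinite-bandwidth Gaussian broadcast channel at all positive rates.

A discrete-time Gaussian broadcast code of length $n$, with power $P$ and noise variances $\sigma_k^2$, is a code for (5) with $T=n$ and $C_k=P/(2\sigma_k^2)$. Hence (4) is also an outer bound for that channel at every signal-to-noise ratio. The exact region at finite bandwidth is not settled here, nor is the case of three or more receivers.

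### A. Technical Contributions in the Converse Part

Bounding error exponents through an auxiliary channel goes back to Haroutunian [16]. Following a sphere-packing phase with a phase that confuses two messages is the idea behind the straight-line bound of Shannon, Gallager and Berlekamp [17]. Estimation-theoretic converses for the Gaussian broadcast capacity region appear in [18]. The posterior process that we use is also known as stochastic localization [19].

Two further steps are needed for broadcasting. First, the auxiliary channel in Lemma 3 attenuates the estimation error $x-\hat x_t$ rather than the codeword. Its cost is therefore expressed through $F$, which turns one reliability constraint into a lower bound on $F$ at every signal-to-noise ratio.

Second, Lemma 4 must confuse two clouds without identifying a codeword in either. In (14), the filters of both clouds are driven by the same innovation. The true filter retains its original law, so (9) remains valid. The two filters are also conditionally i.i.d., which is what the Plotkin-type estimate of $\mathbb E\Delta$ requires.

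### B. Technical Contributions in the Achievability Part

The analysis uses Gallager's parameter $\rho$ [3]. Bounds with several such parameters for optimal decoding at the weaker receiver were developed by Kaspi and Merhav [9], and (19) is of that kind.

The clipping level $\theta$ allows a short derivation with an explicit decoder. It also handles the dependence created by the vectors $\mathbf v_i$, which are shared by all clouds. The single code (17) thereby covers both superposition orders.

The three components of (17) may be realized by Walsh functions on disjoint intervals of lengths $(1-c_1)T$, $(1-c_2)T$ and $(c_1+c_2-1)T$. The waveforms then take only the values $\pm\sqrt P$. The two orthogonal codes used when $b_1+b_2\le1$ can be placed on disjoint intervals in the same way. Theorem 2 therefore also holds under a peak power constraint $P$.

## Appendix A: Proof of Lemma 1

For any set $G$, Bayes' rule and Girsanov's theorem give
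$$-\log\pi_s(m_1)=\log|G_{m_2}|-J(s)-\int_0^s(x-\bar x_r)\cdot\mathrm dW_r.\tag{20}$$
Since $|x-\bar x_r|^2\le8T$, the stochastic integral has conditional mean zero given $m$ and second moment at most $8sT$.

First take all message pairs, and mark the resulting quantities by a circle. Put
$$\ell_s^\circ:=-\log\pi_s^\circ(m_1)=\log\sum_i\exp\langle x_{im_2}-x,Z_s\rangle,\qquad\mu_s(m):=\frac1T\mathbb E[\ell^\circ_s\mid m].$$
By (20), we have $0\le\mu_s(m)\le R_1+1$ for large $T$.

As a function of $Z_s$, the variable $\ell_s^\circ$ is Lipschitz with constant $2\sqrt{2T}$. The Gaussian Poincaré inequality [20, Theorem 3.20] states that $\operatorname{Var}g(N)\le\mathbb E|\nabla g(N)|^2$ for a standard Gaussian vector $N$. It yields
$$\operatorname{Var}(\ell_s^\circ\mid m)\le8sT\quad\text{for every }m.\tag{21}$$

Enumerate the positive rationals, and let $n:=\lceil\log T\rceil$. Partition the message pairs by the values of $\lfloor n\mu_s(m)\rfloor$ at the first $n$ rationals. There are at most $((R_1+1)n+1)^n=\mathrm e^{\mathrm o(T)}$ classes. Let $G$ be a largest one.

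By a diagonal argument, we may pass to a subsequence on which, for each positive rational $s$, the values $\mu_s(m)$ converge to a constant uniformly over $m\in G$. Denote this constant by $R_1-F(s)$. From now on, let $m$ be uniform on $G$. By (21),
$$\ell_s^\circ=T\big(R_1-F(s)\big)+\mathrm o_p(T).$$

The posterior for the subcode satisfies $\pi_s(m_1)=\pi_s^\circ(m_1)/\pi_s^\circ(G_{m_2})$. For each $\delta>0$,
$$\mathbb P\{\pi_s^\circ(G_{m_2})\le\mathrm e^{-\delta T}\}\le\frac{M_1M_2}{|G|}\,\mathrm e^{-\delta T}\to0.$$
To see this, compute the joint probability of this event and $\{m\in G\}$ under the full code by conditioning on $(m_2,Z^s)$. Then divide by $|G|/(M_1M_2)$. This proves (8) for rational $s$.

Similarly,
$$\mathbb P\{|G_{m_2}|\le M_1\mathrm e^{-\delta T}\}\le\frac{M_1M_2}{|G|}\,\mathrm e^{-\delta T}\to0,$$
so $\log|G_{m_2}|=TR_1+\mathrm o_p(T)$. Equation (20) now gives $J(s)=TF(s)+\mathrm o_p(T)$ for rational $s$. Since $0\le J(s)\le4sT$, also $I(s)/T\to F(s)$.

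The functions $I/T$ are concave, nondecreasing, $1$-Lipschitz and zero at the origin. They therefore converge for every real $s\ge0$ to a function $F$ with the same properties. The bound $F\le R_1$ follows from $\mu_s\ge0$. Monotonicity of $J$ extends (7) to all $s$, and (20) then extends (8). ∎

## Appendix B: Proof of Lemma 2

Define
$$\Lambda:=\int_0^{C_k}(D_t-x)\cdot\mathrm dW_t+\frac12\int_0^{C_k}|D_t-x|^2\,\mathrm dt,\qquad\mathrm d\mathbb P:=\mathrm e^{-\Lambda}\,\mathrm d\mathbb Q.$$
The drift is bounded, so Girsanov's theorem applies. Under $\mathbb P$, the law of $m$ is unchanged, and $Y_t-tx$ is a Brownian motion independent of $m$. Thus $(m,Y)$ follows the true channel (5).

The stochastic integral has second moment $\mathrm O(T)$ under $\mathbb Q$. By Condition 3,
$$\Lambda=T\kappa_1+\Delta+\mathrm o_p(T).\tag{22}$$

Fix $\delta>0$, and let
$$\mathcal A:=\{m_k\ne m_k',\ \Delta\le T(\kappa_2+\delta)\}.$$
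Markov's inequality and Condition 2 give $\mathbb Q(\mathcal A)\ge\delta/(\kappa_2+\delta)-\mathrm o(1)$. On $\mathcal A$, the output of $\psi_k$ differs from at least one of $m_k,m_k'$. Condition 1 therefore implies
$$\mathbb Q\big(\mathcal A\cap\{\psi_k(Y)\ne m_k\}\big)\ge\tfrac12\mathbb Q(\mathcal A).$$

By (22), outside an event of vanishing $\mathbb Q$-probability, we have $\Lambda\le T(\kappa_1+\kappa_2+2\delta)$ on $\mathcal A$. Hence
$$\frac{M_1M_2}{|G|}\,\varepsilon_k\ge\mathbb P\{\psi_k(Y)\ne m_k\}\ge\Big(\frac{\delta}{2(\kappa_2+\delta)}-\mathrm o(1)\Big)\mathrm e^{-T(\kappa_1+\kappa_2+2\delta)}.$$
Taking exponents and letting $\delta\downarrow0$ proves the lemma. ∎

## Appendix C: Proof of Corollary 1

If $E>0$ is achievable for $\varepsilon_1+\varepsilon_2$, then $(E,E)$ is achievable. Taking $b=b_1$ in Theorem 2 proves the upper bound.

For the lower bound, use (17) with $(c_1,c_2)=(b,1)$. The number $H_2(b)$ is a value of (19) with $\rho'\le\rho$, so it is at most $e(R_2,C_2)$. By Lemma 5, receiver 2 attains the exponent $H_2(b)$.

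Receiver 1 can add noise to a copy of its observation and run the same decoder to obtain an estimate $\hat m_2$. It then decodes $m_1$ from the coordinates $\{\mathbf w_{i\hat m_2}\}_i$ of its original observation. With the correct value of $m_2$, this step has exponent $e(R_1,bC_1)$. A union bound completes the proof, and shows that receiver 1 recovers both messages. ∎

## References

[1] C. E. Shannon, "Probability of error for optimal codes in a Gaussian channel," *Bell Syst. Tech. J.*, vol. 38, 1959.

[2] A. D. Wyner, "On the probability of error for communication in white Gaussian noise," *IEEE Trans. Inf. Theory*, vol. 13, 1967.

[3] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[4] A. D. Wyner, "Capacity and error exponent for the direct detection photon channel, Parts I and II," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

[5] S. I. Bross, M. V. Burnashev and S. Shamai, "Error exponents for the two-user Poisson multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 47, 2001.

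[6] T. M. Cover, "Broadcast channels," *IEEE Trans. Inf. Theory*, vol. 18, 1972.

[7] R. G. Gallager, "Capacity and coding for degraded broadcast channels," *Probl. Peredachi Inf.*, vol. 10, 1974.

[8] J. Körner and A. Sgarro, "Universally attainable error exponents for broadcast channels with degraded message sets," *IEEE Trans. Inf. Theory*, vol. 26, 1980.

[9] Y. Kaspi and N. Merhav, "Error exponents for broadcast channels with degraded message sets," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[10] R. Averbuch and N. Merhav, "Exact random coding exponents and universal decoders for the asymmetric broadcast channel," arXiv:1702.08003.

[11] R. Averbuch, N. Weinberger and N. Merhav, "Expurgated bounds for the asymmetric broadcast channel," arXiv:1711.10299.

[12] L. Weng, S. S. Pradhan and A. Anastasopoulos, "Error exponent regions for Gaussian broadcast and multiple-access channels," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

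[13] V. Y. F. Tan, "Second-order asymptotics for the scalar Gaussian broadcast channel," arXiv:2611.01583.

[14] R. S. Liptser and A. N. Shiryaev, *Statistics of Random Processes I: General Theory*, 2nd ed. Springer, 2001.

[15] T. E. Duncan, "On the calculation of mutual information," *SIAM J. Appl. Math.*, vol. 19, 1970.

[16] E. A. Haroutunian, "Bounds for the exponent of the probability of error for a semicontinuous memoryless channel," *Probl. Peredachi Inf.*, vol. 4, 1968.

[17] C. E. Shannon, R. G. Gallager and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels, I and II," *Inform. Control*, vol. 10, 1967.

[18] D. Guo, Y. Wu, S. Shamai and S. Verdú, "Estimation in Gaussian noise: Properties of the minimum mean-square error," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[19] R. Eldan, "Thin shell implies spectral gap up to polylog via a stochastic localization scheme," *Geom. Funct. Anal.*, vol. 23, 2013.

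[20] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities: A Nonasymptotic Theory of Independence*. Oxford University Press, 2013.
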